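\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pe}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Dem}{Dem}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{The cone of moment polytopes of a brick manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Escobar showed that the brick polytope is the moment polytope of the brick manifold for one particular K\"ahler form. We determine the moment polytopes for all invariant K\"ahler forms: they are the positive Minkowski combinations of an explicit list of polytopes. To do so we prove that the nef cone of every brick manifold is generated by a basis of the Picard group, and we read off the extremal curves from the subword complex. Nef line bundles are globally generated and ample ones are very ample. The results extend to nonspherical subword complexes, where brick polyhedra take the place of brick polytopes. As an application, the type cone of every root independent brick polytope is simplicial, in every finite Coxeter type.
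\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Knutson and Miller \cite{KM} attached a subword complex $\Delta(Q,u)$ to a word $Q$ and an element $u$ of a Coxeter group. It is a sphere when $u$ is the Demazure product of $Q$, and in this case Pilaud and Santos \cite{PSa} and Pilaud and Stump \cite{PS} associated a brick polytope to it. Escobar \cite{E} proved that this polytope is the moment polytope of the brick manifold, the general fiber of the Bott--Samelson map of $Q$. She also proved that the brick manifold is toric for the maximal torus exactly when $Q$ is root independent. Bossinger, Gorsky and Simental \cite{BGS} have since found a larger torus, for which the brick manifold is toric exactly when $Q$ is double root free; see also Li \cite{Li}.

A moment polytope depends on a K\"ahler class. Escobar's theorem treats one class, and Gandhi and Udell \cite{GU} treat a second. To find all the moment polytopes one needs the nef cone. For a Bott--Samelson variety, Lauritzen and Thomsen \cite{LT} showed that this cone is generated by the tautological line bundles. The nef cone of a brick manifold can be strictly larger than the cone they generate, already for a toric surface (Example \ref{ex:square}). Picard groups of brick manifolds are studied in \cite{BGS} and, for resolutions of Richardson varieties, by Anderson and Payne \cite{AP}. In the toric case the ample cone is the type cone, which parametrizes the polytopes with a given normal fan. For generalized associahedra the type cone is simplicial. This grew out of work of Arkani-Hamed, Bai, He and Yan \cite{ABHY} and was established in \cite{BM,PPPP}; Jahn, L\"owe and Stump \cite{JLS} gave a proof with brick polytopes.

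We treat all words and all classes. In Theorem \ref{main} we construct a basis $(N_i)$ of the Picard group of a brick manifold that generates the nef cone, together with polytopes $P_i$ such that the moment polytope of the class $\sum c_iN_i$ is $\sum c_iP_i$. Escobar's theorem is the case of one specific vector $(c_i)$. We also remove her hypothesis that $u$ is the Demazure product: for general $u$ we obtain the brick polyhedra of Jahn and Stump \cite{JS} as moment polyhedra.

The main step is Theorem \ref{cone}, which holds in every Coxeter group and says that a cone spanned by generalized flips is simplicial. In Theorem \ref{typeA} we identify the $P_i$ in type $A$ with polytopes of connected matroids. Corollary \ref{toric} shows that every toric brick manifold has a simplicial type cone, and Theorem \ref{abhy} extends the equations of \cite{ABHY} to all root independent brick polytopes. We finish by classifying the Fano brick manifolds.

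\section{Definitions and notation}

\subsection{Subword complexes and galleries}

Let $(W,S)$ be a Coxeter system with $S$ finite. Let $V$ be its geometric representation, with simple roots $\alpha_s$ and invariant form $\ip{\cdot}{\cdot}$. For a Weyl group we rescale the simple roots to obtain the crystallographic root system. Put $\beta^\vee=2\beta/\ip{\beta}{\beta}$, and let the fundamental weights $\omega_s\in V^*$ be dual to the $\alpha_s^\vee$. When $W$ is finite we identify $V$ with $V^*$. We write $\le$ for the Bruhat order and $\Inv(y)$ for the set of reflections $t$ with $ty<y$.

The \defn{Demazure product} $*$ is the associative product with $y*s=\max(y,ys)$ for $s\in S$. It is monotone in each argument and satisfies $yz\le y*z$. By the lifting property \cite{BjB},
\begin{equation}\label{lift}
s*z\ge v\iff z\ge\min(v,sv),\qquad z*s\ge v\iff z\ge\min(v,vs).
\end{equation}
Fix a word $Q=(q_1,\dots,q_m)$ in $S$, put $\Dem(Q)=q_1*\dots*q_m$, and fix $u\le\Dem(Q)$. The faces of the \defn{subword complex} $\Delta(Q,u)$ are the sets $I$ of positions with $\Dem(Q\setminus I)\ge u$.

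A \defn{gallery} of $Q$ is a sequence $x=(x_0=e,x_1,\dots,x_m)$ with $x_k\in\{x_{k-1},x_{k-1}q_k\}$. Position $k$ is a \defn{contact} if $x_k=x_{k-1}$ and a \defn{crossing} otherwise. Its \defn{root} and its \defn{wall} are
\[
r_k=x_{k-1}\alpha_{q_k},\qquad t_k=x_{k-1}q_kx_{k-1}^{-1}.
\]
At a crossing, $\Inv(x_{k-1})$ and $\Inv(x_k)$ differ exactly in $t_k$. The possible ends $x_m$ are the elements $\le\Dem(Q)$. A gallery is \defn{admissible} if $x_m\ge u$, and \defn{reduced} if it has $\ell(x_m)$ crossings. The contacts of an admissible gallery form a face of $\Delta(Q,u)$, and the facets come from the reduced galleries ending at $u$. The pair $(Q,u)$ is \defn{root independent} if the roots of the contacts of each such reduced gallery are linearly independent.

To \defn{toggle} position $k$ is to change it from a contact to a crossing or conversely. This replaces $x_h$ by $t_kx_h$ for $h\ge k$. Toggling two positions $k<l$ with the same wall changes $x_h$ only for $k\le h<l$, so it preserves the end.

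\subsection{Folds}

\begin{definition}
A \defn{fold} $(x;i,j)$ consists of an admissible gallery $x$ and positions $i<j$ such that $t_i=t_j$ and this wall does not occur between $i$ and $j$. Its \defn{profile} is the vector $\gamma\in V^m$ with
\[
\gamma_k=x_k^{-1}x_i\,\alpha_{q_i}^\vee\quad\text{for }i\le k<j,\qquad \gamma_k=0\quad\text{otherwise.}
\]
Its \defn{degrees} are $d_k(\gamma)=\omega_{q_k}(\gamma_k)$. We write $\Gamma(Q,u)\subset V^m$ for the convex cone spanned by all profiles, and $A$ for the set of positions $i$ at which some fold starts.
\end{definition}

For $i<k\le j$ we have $t_k=t_i$ exactly when $\gamma_{k-1}=\pm\alpha_{q_k}^\vee$. Hence $\gamma_i,\dots,\gamma_{j-1}$ are positive coroots, with $\gamma_i=\alpha_{q_i}^\vee$ and $\gamma_{j-1}=\alpha_{q_j}^\vee$. In particular $\Gamma(Q,u)$ is pointed, and proportional profiles are equal. Setting $\gamma_0=0$, we have $\gamma_k-\gamma_{k-1}\in\R\alpha_{q_k}^\vee$ for all $k$.

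The positions $k$ with $i<k<j$ and $\ip{\alpha_{q_k}}{\gamma_{k-1}}\ne0$ split into a set $K$ of contacts and a set $J$ of crossings. Both sets are determined by $\gamma$. At the remaining positions between $i$ and $j$, the reflection $q_k$ fixes $\gamma_{k-1}$. Therefore:
\begin{equation}\label{carry}
\parbox{0.82\textwidth}{every admissible gallery having contacts at all positions of $K$ and crossings at all positions of $J$ has a fold at $(i,j)$ with profile $\gamma$.}
\end{equation}

\begin{definition}\label{rule}
For $i\in A$ define $\gamma^i=(\gamma_1,\dots,\gamma_m)$ as follows. Start with $\gamma_k=0$ for $k<i$, with $\gamma_i=\alpha_{q_i}^\vee$, and with $K_i=\emptyset$. For $k=i+1,i+2,\dots$ apply the first case that fits.
\begin{enumerate}
\item If $\gamma_{k-1}=\alpha_{q_k}^\vee$, put $j(i)=k$ and $\gamma_l=0$ for $l\ge k$, and stop.
\item If $\ip{\alpha_{q_k}}{\gamma_{k-1}}<0$ and $K_i\cup\{k\}$ is a face of $\Delta(Q,u)$, add $k$ to $K_i$ and put $\gamma_k=\gamma_{k-1}$.
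\item Otherwise put $\gamma_k=q_k\gamma_{k-1}$.
\end{enumerate}
\end{definition}

Theorem \ref{cone} shows that this procedure stops and produces a profile. Lemma \ref{active} gives a direct test for membership in $A$.

\subsection{Brick manifolds and their moment polytopes}\label{sec:setup}

Let $G$ be a simply connected complex semisimple group, with opposite Borel subgroups $B$ and $B^-$, maximal torus $T=B\cap B^-$ and Weyl group $W$. An \defn{$s$-line} is a fiber of the projection from $G/B$ to the quotient of $G$ by the minimal parabolic subgroup of $s$. The Bott--Samelson variety $BS^Q$ consists of the sequences $(F_0=B/B,F_1,\dots,F_m)$ in $G/B$ such that $F_{k-1}$ and $F_k$ lie on a common $q_k$-line. Put
\[
X=X(Q,u)=\{(F_0,\dots,F_m)\in BS^Q: F_m\in B^-uB/B\}.
\]
If $u=\Dem(Q)$ the condition says that $F_m=uB/B$, and $X$ is the \defn{brick manifold} of \cite{E}. The $T$-fixed points of $X$ are the sequences $(x_kB/B)$ with $x$ a gallery ending at $u$. We identify them with these galleries.

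We write line bundles additively. For a $T$-linearized line bundle $L$, let $-\mu_L(x)$ be the weight of its fiber at a fixed point $x$. Its \defn{moment polyhedron} $P(L)$ is the closure of
\[
\{\lambda/n: n\ge1\text{ and }-\lambda\text{ is a weight of }H^0(X,nL)\}.
\]
A change of linearization translates $P(L)$. For $X$ projective and $L$ ample, $P(L)$ is the usual moment polytope. A line bundle is \defn{nef} if it has nonnegative degree on every complete curve.

Let $L_k$ be the pullback along $F_k$ of the globally generated line bundle on $G/B$ attached to $\omega_{q_k}$, so that $\mu_{L_k}(x)=x_k\omega_{q_k}$. The $L_k$ form a basis of $\Pic(BS^Q)$, and $H=\sum_kL_k$ is very ample \cite{LT}. The class used in \cite{E} is that of $H$. Define
\[
\cC=\cone\{-\theta:\theta\text{ a positive root},\ u<s_\theta u\le\Dem(Q)\},
\]
\[
B(Q,u)=\cC+\conv\Big\{\sum_kx_k\omega_{q_k}: x_m=u\Big\}.
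\]
If $u=\Dem(Q)$, then $\cC=0$ and $B(Q,u)$ is the \defn{brick polytope}. The usual definition has $x_{k-1}$ in place of $x_k$, which only translates it. In general, up to sign and translation, $B(Q,u)$ is the \defn{brick polyhedron} of \cite{JS}. That paper uses only the covers of $u$ and only reduced galleries. The first restriction does not change $\cC$ by \cite{Dy94}, and the proof of Theorem \ref{main}(iii) shows that the second does not change $B(Q,u)$.

Finally, for $i\in A$ define recursively
\begin{equation}\label{Ni}
N_i=L_i-\sum_{h\in A,\ h<i}d_i(\gamma^h)\,N_h,\qquad P_i=\conv\{\mu_{N_i}(x):x_m=u\}.
\end{equation}

\section{Moment polytopes for $SL_n(\C)$}

We first describe the results for $G=SL_n(\C)$ and $u=\Dem(Q)$, where they can be read off a sorting network. Nothing in this section is used in the later proofs.

\subsection{Folds in the $SL_n(\C)$ case}

A gallery is a family of $n$ lines on the sorting network of $Q$, two of which touch or cross at each commutator. A fold is given by two consecutive meetings of the same pair of lines. Its degree $d_k$ is $1$ if the brick to the right of commutator $k$ lies in the region enclosed by these lines, and $0$ otherwise. In Definition \ref{rule} the two lines leave commutator $i$ and move towards each other whenever they can. They move apart only when the subword complex forbids one more contact.

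A point of $X$ is a sequence of subspaces $(V_1,\dots,V_m)$ of $\C^n$, one for each brick, and $L_k=\det V_k^*$.

\begin{example}\label{ex:trap}
Let $Q=(s_1,s_2,s_2,s_1,s_2)$. Then $A=\{1,2\}$. Starting from $i=1$ we put a contact at position $2$. We cannot put one at position $3$, since $\{2,3\}$ is not a face. Thus
\[
\gamma^1=(\alpha_1,\alpha_1,\alpha_1+\alpha_2,\alpha_2,0),\qquad \gamma^2=(0,\alpha_2,0,0,0).
\]
The brick manifold is the blowup of $\Pe^2$ at a point. The two profiles correspond to the exceptional curve and a fiber of the ruling. The polytope $P_1$ is a segment and $P_2$ is a triangle.
\end{example}

\begin{example}\label{ex:square}
Let $Q=(s_2,s_1,s_3,s_2,s_2,s_1,s_3,s_2)$. A point of $X$ is determined by two lines $a\subset\langle e_2,e_3\rangle$ and $b\subset\langle e_1,e_4\rangle$, through
\[
(V_1,\dots,V_5)=\big(a+\langle e_1\rangle,\ a,\ a+\langle e_1,e_4\rangle,\ a+b,\ a+\langle e_4\rangle\big).
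\]
So $X=\Pe^1\times\Pe^1$, and each $L_k$ is $\mathcal O$, $\mathcal O(1,0)$ or $\mathcal O(1,1)$. Positive combinations of the $L_k$ therefore miss half of the K\"ahler cone. Here $A=\{1,4\}$, and \eqref{Ni} supplies the missing generator $N_4=L_4-L_1=\mathcal O(0,1)$. Up to translation $P_1=[e_2,e_3]$ and $P_4=[e_1,e_4]$, and the brick polytope is $5P_1+P_4$.
\end{example}

\subsection{Minkowski summands in the $SL_n(\C)$ case}

\begin{theorem}\label{typeA}
The moment polytopes of the invariant K\"ahler forms on a brick manifold for $SL_n(\C)$ are the translates of the polytopes $\sum_{i\in A}c_iP_i$ with all $c_i>0$. Each $P_i$ is a translate of the base polytope of a connected component of the matroid of $V_i$ at a general point of $X$.
\end{theorem}

\begin{proof}
We use Theorem \ref{main}, which contains the first assertion. Let $M$ be the matroid in question. At a general point, $V_i$ is the direct sum of the spaces $V_i\cap\C^E$ over the components $E$ of $M$. A product of Grassmannians is closed in the ambient Grassmannian, so this holds on all of $X$ with constant dimensions. Hence $L_i$ is the sum of the globally generated bundles $L_E=\det(V_i\cap\C^E)^*$. The polytope $P(L_E)$ is the base polytope of $M|_E$: each basis gives a nonzero Pl\"ucker coordinate, and each $\mu_{L_E}(x)$ comes from a basis.

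The coefficient of $N_i$ in $L_i$ is $1$, so $L_E=N_i+N$ for some $E$ and some nef $N$. Thus $P(L_E)=P_i+P(N)$. By Nguyen \cite{Ng}, every Minkowski summand of the base polytope of a connected matroid is a translate of a dilate of it. Since $P_i$ is not a point, $P(N)$ is a translate of $cP(L_E)$ with $0\le c<1$. The edge vectors of $P(L_E)$ are roots and those of $P(N)$ lie in the root lattice, so $c=0$.
\end{proof}

\section{Extremal folds in the general case}

In this section $W$ is any Coxeter group and $u\le\Dem(Q)$ is arbitrary.

\subsection{Lemmas on galleries}

The gallery in the next lemma is the positive subexpression of Marsh and Rietsch \cite{MR}.

\begin{lemma}\label{positive}
Exactly one gallery ending at $u$ has all its roots positive, and it is reduced. Every gallery ending at $u$ can be transformed into this \defn{positive gallery} by repeatedly toggling the two positions of a fold.
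\end{lemma}

\begin{proof}
All roots are positive exactly when $x_{k-1}=\min(x_k,x_kq_k)$ for all $k$. This determines the gallery from its end and makes it reduced. In any other gallery let $j$ be the last position with negative root. Then $t_j\in\Inv(x_{j-1})$, so this wall occurs earlier and there is a fold $(x;i,j)$. Toggling $i$ and $j$ makes $r_j$ positive and keeps the later roots.
\end{proof}

\begin{lemma}\label{active}
Put $v_0=u$ and $v_k=\min(v_{k-1},q_kv_{k-1})$. Then $i\in A$ if and only if $q_iv_i\le\Dem(q_{i+1},\dots,q_m)$.
\end{lemma}

\begin{proof}
Given a fold $(x;i,j)$, put $z=x_i^{-1}x_m$. The gallery $x$ and the one obtained by toggling $i$ and $j$ show that $z$ and $q_iz$ are both at most $\Dem(q_{i+1},\dots,q_m)$. Since $\Dem(q_1,\dots,q_i)*z\ge u$, we get $z\ge v_i$ from \eqref{lift}. Hence $\max(z,q_iz)\ge q_iv_i$.

Conversely, begin a gallery with $uv_0^{-1},\dots,uv_{i-1}^{-1},uv_i^{-1}q_i$ and continue along a reduced subword for $q_iv_i$. This gallery ends at $u$. Since $q_i\in\Inv(q_iv_i)$, the wall $t_i$ occurs again after $i$.
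\end{proof}

For finite $W$ the following is a special case of \cite[Theorem 3.1]{JS}.

\begin{lemma}\label{convex}
Let $R$ be a word, $s\in S$ and $z<sz\le\Dem(R)$. If $\psi\in V^*$ is nonnegative on the roots of all contacts of some reduced gallery of $R$ ending at $z$, then $\psi(\alpha_s)\ge0$.
\end{lemma}

\begin{proof}
The positive gallery ending at $sz$ has a crossing with root $\alpha_s$, and no later position has root $\alpha_s$. Toggling this crossing keeps all roots positive. So the positive gallery ending at $z$ has a contact with root $\alpha_s$.

Suppose $\psi(\alpha_s)<0$. Define $h\in V^*$ by $h(\alpha_s)=0$ and $h(\alpha_{s'})=1$ for $s'\neq s$. For $\tau\ge0$, call a reduced gallery ending at $z$ \emph{$\tau$-good} if $\psi_\tau=\psi+\tau h$ is nonnegative on the roots of its contacts. The set of $\tau$ for which there is a $\tau$-good gallery is closed and contains $0$.

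For $\tau$ in this set, choose a $\tau$-good gallery for which the sum of the positions of the contacts is least. Suppose a contact $k$ has a negative root with $\psi_\tau(r_k)=0$. Its wall is crossed at an earlier position, and we toggle both. Since $\psi_\tau\circ t_k=\psi_\tau$, the new gallery is $\tau$-good with a smaller sum, which is impossible. So $h\ge0$ on every contact root killed by $\psi_\tau$, and the gallery stays good when $\tau$ increases slightly.

Hence there is a $\tau$-good gallery for every $\tau\ge0$. For large $\tau$, each of its contact roots is either $-\alpha_s$ or a positive root other than $\alpha_s$. The root $-\alpha_s$ cannot occur, because a reduced gallery ending at $z$ does not cross the wall $s$. So this is the positive gallery and it has no contact with root $\alpha_s$, a contradiction.
\end{proof}

\subsection{Reduction to rank two}

A profile is \defn{extremal} if it spans an extremal ray of $\Gamma(Q,u)$. We study extremal profiles by restricting galleries to reflection subgroups, as is done for parabolic subgroups in \cite{PS}.

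\begin{lemma}\label{dihedral}
Let $(x;i,j)$ be a fold with extremal profile $\gamma$.
\begin{enumerate}[(a)]
\item If $k\in K$, then $\ip{\alpha_{q_k}}{\gamma_k}<0$.
\item If $k\in J$, then every other position with wall $t_k$ lies in $K$, and toggling $k$ alone gives a gallery that is not admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $k\in K\cup J$. The reflections $t_i$ and $t_k$ do not commute, so they generate a dihedral group $W'$ of order $2n$ with $3\le n\le\infty$. We use the following results of Dyer \cite{Dy90,Dy91}. The group $W'$ has canonical Coxeter generators $a,b$, whose positive roots $\alpha_a,\alpha_b$ form a simple system for the roots of $W'$. In particular $\ip{\alpha_a}{\alpha_b}<0$. Each coset $W'y$ contains a unique $z$ with $\Inv(z)\cap W'=\emptyset$. For $v\in W'$, the set $\Inv(vz)\cap W'$ is the inversion set of $v$ in $W'$. Consequently $v\mapsto vz$ preserves the Bruhat order.

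Factor $x_l=\bar x_lz_l$ accordingly. If $t_l\notin W'$, then $\bar x_l=\bar x_{l-1}$. If $t_l\in W'$, then $z_l=z_{l-1}$ and $z_l\alpha_{q_l}=\alpha_{\bar q_l}$ for some $\bar q_l\in\{a,b\}$. The letters $\bar q_l$ form a word $\bar Q$. Each gallery $\bar y$ of $\bar Q$, extended constantly over the other positions, lifts to the gallery $(\bar y_lz_l)$ of $Q$. The lift has the same walls at the positions of $\bar Q$, and its other walls are not in $W'$.

Call $\bar y$ admissible if its lift is. This means that its end lies in a certain nonempty upper set of $W'$. Folds lift to folds, and profiles lift by the injective linear map $\gamma_l=z_l^{-1}\bar\gamma_l$. So the profile of $(\bar x;i,j)$ is extremal among those of $\bar Q$, and it suffices to prove the assertions about $k$ for $\bar Q$. We now drop the bars.

Cut the word into maximal runs of equal letters, called blocks, and let $M$ be their number. A block is interior if it is neither first nor last. It is odd or even in a gallery according to its number of crossings. If the letter $q_l$ next occurs at position $l^+$, let $\varepsilon^l$ be the vector with entries $\alpha_{q_l}^\vee$ in positions $l,\dots,l^+-1$ and $0$ elsewhere. The coefficient of $\alpha_s^\vee$ in a profile changes only at occurrences of $s$. Therefore
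\[
\gamma=\sum_ld_l(\gamma)\,\varepsilon^l,\qquad d_l(\gamma)\ge0 .
\]
If $l^+=l+1$, then $\varepsilon^l$ is a profile, since every admissible gallery has a fold at $(l,l+1)$.

\emph{Case 1: some admissible gallery has an even interior block.} Its end is at most the Demazure product of the word with this block deleted. That product is the same whichever interior block is deleted, because $M-2$ alternating blocks remain and the first letter is unchanged. So for each interior block there is an admissible gallery having only contacts on it. Hence every $\varepsilon^l$ is a profile, and extremality gives $\gamma=\varepsilon^i$. Then $J$ is empty, and (a) follows from $\ip{\alpha_a}{\alpha_b}<0$.

\emph{Case 2: every interior block is odd in every admissible gallery.} Then $M\le n+1$, since otherwise the longest element could be reached after deleting an interior block. Say the first letter is $a$. In an admissible gallery the wall is constant on each block. Up to simultaneous conjugation by $a$, the successive walls are $a,aba,ababa,\dots$. They are distinct, except that the first and last agree when $M=n+1$.

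As $i<k<j$, it follows that $i$ ends the first block, $j$ begins the last block, and $k$ lies in an interior block. The wall $t_k$ occurs only in this block. Toggling $k$ alone makes the block even, so the result is not admissible.

Let $s$ be the letter of this block and $\eta$ the value of the profile just before it. The value at its last position is $s\eta$, and $s\eta\ne\eta$. Let $l$ be any other position of the block. Replacing $x_l$ by $x_ls$ gives another fold at $(i,j)$, with profile $\gamma-\ip{\alpha_s}{\gamma_l}\varepsilon^l$. By extremality $\ip{\alpha_s}{\gamma_l}<0$. So at all these positions the profile equals the one of $\eta,s\eta$ that pairs negatively with $\alpha_s$. The block therefore has exactly one crossing, and its other positions are contacts with negative pairing. This proves (a) and (b).
\end{proof}

\begin{lemma}\label{forced}
Let $\gamma$ be an extremal profile. Then $K$ is a face of $\Delta(Q,u)$, and $K\cup\{k\}$ is not a face for any $k\in J$. Moreover, $\gamma$ is the profile of a fold in a reduced gallery ending at $u$.
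\end{lemma}

\begin{proof}
Consider the admissible galleries having contacts at all positions of $K$. Call two of them adjacent if they differ by toggling one position, or two positions with the same wall.

This graph is connected. Indeed, let $l\notin K$ be the first position with $x_l<x_lq_l$. If the wall $t_l$ is crossed later, toggle $l$ together with such a crossing. Otherwise $t_l\notin\Inv(x_m)$, and toggling $l$ alone raises the end. Repeating this, we reach the unique gallery with $x_l>x_lq_l$ for all $l\notin K$.

One gallery in the graph crosses at all positions of $J$. By \eqref{carry} and Lemma \ref{dihedral}(b), this property passes to adjacent galleries, so all galleries in the graph have it. The lemma follows by applying this to the facets containing $K$.
\end{proof}

\subsection{The cone of folds}

\begin{theorem}\label{cone}
For every Coxeter group, every word $Q$ and every $u\le\Dem(Q)$, the cone $\Gamma(Q,u)$ is simplicial. Its extremal profiles are the vectors $\gamma^i$, $i\in A$, of Definition \ref{rule}. Each is the profile of a fold in a reduced gallery ending at $u$.
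\end{theorem}

\begin{proof}
Let $\gamma$ be the extremal profile of a fold at $(i,j)$. We show that it obeys Definition \ref{rule} at each position $p$ with $i<p<j$. Put $s=q_p$ and $K'=\{k\in K:k<p\}$.

If $\ip{\alpha_s}{\gamma_{p-1}}\ge0$, then $p\notin K$ by Lemma \ref{dihedral}(a), and so $\gamma_p=s\gamma_{p-1}$. If $p\in K$, then $K'\cup\{p\}$ is a face. What remains is to show that
\[
p\in J\ \text{ and }\ \ip{\alpha_s}{\gamma_{p-1}}<0\quad\Longrightarrow\quad K'\cup\{p\}\text{ is not a face.}
\]
Lemma \ref{forced} gives this with $K$ in place of $K'$, so we must show that the later contacts play no role.

Let $R=(q_{p+1},\dots,q_{j-1})$, and put
\[
y=\Dem\big((q_1,\dots,q_{p-1})\setminus K'\big),\qquad y'=\Dem(q_j,\dots,q_m).
\]
By \eqref{lift} there is a $v\in W$ such that, for all $w\in W$, we have $y*w*y'\ge u$ if and only if $w\ge v$. With $z=\min(v,sv)$, we also have $y*s*w*y'\ge u$ if and only if $w\ge z$. Since $K$ is a face and $K\cup\{p\}$ is not,
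\[
z\le\Dem(R\setminus K),\qquad v\not\le\Dem(R\setminus K).
\]
Hence $v=sz>z$. Suppose that $K'\cup\{p\}$ is a face. Then $sz\le\Dem(R)$.

Choose a reduced gallery $(g_p=e,g_{p+1},\dots,g_{j-1}=z)$ of $R$ having contacts at all positions of $K$ in $R$. It has no contact at a position $k\in J$, for then $K\cup\{k\}$ would be a face. By induction on $k$ we get $g_k^{-1}\gamma_p=\gamma_k$. At each contact $k$ of $g$, Lemma \ref{dihedral}(a) now gives
\[
\ip{g_{k-1}\alpha_{q_k}}{\gamma_p}=\ip{\alpha_{q_k}}{\gamma_{k-1}}\le0 .
\]
Lemma \ref{convex} with $\psi=-\ip{\cdot}{\gamma_p}$ yields $\ip{\alpha_s}{\gamma_p}\le0$. But $\gamma_p=s\gamma_{p-1}$ pairs positively with $\alpha_s$. This contradiction proves that $\gamma=\gamma^i$.

For $i\in A$, write a profile starting at $i$ as a positive combination of extremal profiles. All of them vanish before $i$, and one of them does not vanish at $i$. So there is exactly one extremal profile for each $i\in A$. These are linearly independent because they start at different positions. The last assertion is in Lemma \ref{forced}.
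\end{proof}

\section{Moment polytopes in the general case}

We return to the setting of Section \ref{sec:setup}.

\subsection{Invariant curves}

Let $U^\pm$ be the unipotent radicals of $B$ and $B^-$, and put $U_u=U^+\cap uU^-u^{-1}$. The action map identifies $U_u\times B^-uB/B$ with the open set $uB^-B/B$. Since $F_m$ is $B$-equivariant, $U_u\times X$ is a nonempty open subset of $BS^Q$. As $U_u$ is an affine space, $X$ is smooth and irreducible of dimension $m-\ell(u)$, and the $L_k$ generate $\Pic(X)$.

The weights of $T_xBS^Q$ are the roots $-x_k\alpha_{q_k}$. The weights of $T_xX$ are obtained from them by removing one copy of each positive root $\theta$ with $s_\theta\in\Inv(u)$. If $x$ is reduced, this leaves the roots $-r_k$ of the contacts. If $x$ is not reduced, some wall is crossed at least twice, and two opposite weights remain.

The variety $X$ is projective over the affine variety
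\[
Z=\overline{B\Dem(Q)B/B}\cap B^-uB/B,
\]
and maps onto it. A regular dominant cocharacter contracts $Z$ to $uB/B$. So every nonempty closed $T$-stable subset of $X$ contains a fixed point.

Let $(x;i,j)$ be a fold with $x_m=u$ and profile $\gamma$. Put $\beta=x_i\alpha_{q_i}$, and let $G_\beta$ be generated by the root subgroups of $\pm\beta$. For $g\in G_\beta$, replacing $x_kB/B$ by $gx_kB/B$ for $i\le k<j$ gives a point of $X$. The roots $x_k^{-1}\beta$ are positive for these $k$, so all these flags have the same stabilizer in $G_\beta$. We obtain a $T$-stable curve $C\cong\Pe^1$, the \defn{fold curve}. It joins $x$ to the gallery $x'$ with $i$ and $j$ toggled, and has tangent weight $-\beta$ at $x$. For all $k$ and all linearized $L$,
\begin{equation}\label{degree}
L_k\cdot C=d_k(\gamma),\qquad \mu_L(x')-\mu_L(x)=-(L\cdot C)\,\beta .
\end{equation}
In particular $L\cdot C$ is a linear function of $\gamma$. By Theorem \ref{cone}, we can choose a fold curve $C_i$ with profile $\gamma^i$ for each $i\in A$.

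\begin{lemma}\label{curves}
Let $u=\Dem(Q)$, let $x$ be a fixed point and let $\beta$ be a root. The component through $x$ of the fixed locus of $(\ker\beta)^\circ$ is the product of the curves of the folds of $x$ with wall $s_\beta$. A line bundle $L$ on $X$ is nef if and only if $L\cdot C_i\ge0$ for all $i\in A$.
\end{lemma}

\begin{proof}
Let the wall $s_\beta$ occur $r$ times in $x$. If $r=0$ the component is a point. Otherwise $s_\beta u$ is the end of a gallery, so $s_\beta\in\Inv(u)$. Hence the weights $\pm\beta$ have total multiplicity $r-1$ in $T_xX$, and the component is smooth of dimension $r-1$. The $r-1$ folds move disjoint sets of flags and can be performed independently. This gives a closed subvariety $(\Pe^1)^{r-1}$ of the component, which must be all of it.

An irreducible $T$-stable curve contains a fixed point and is fixed pointwise by a subtorus of codimension one. That subtorus kills a tangent weight, so the curve lies in one of these products. Its class is then a nonnegative combination of classes of fold curves. Every effective cycle is rationally equivalent to an effective $T$-stable cycle \cite{FMSS}. So nefness can be tested on fold curves, and by Theorem \ref{cone} on the $C_i$.
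\end{proof}

\subsection{The nef cone and the moment polytopes}

\begin{theorem}\label{main}
Let $Q$ be any word, let $u\le\Dem(Q)$, and let $X=X(Q,u)$.
\begin{enumerate}[(i)]
\item The $N_i$, $i\in A$, form a basis of $\Pic(X)$, and $N_i\cdot C_h=\delta_{ih}$.
\item The line bundle $\sum c_iN_i$ is nef if and only if it is globally generated, if and only if all $c_i\ge0$. It is ample if and only if it is very ample, if and only if all $c_i>0$.
\item The moment polyhedron of a nef line bundle $\sum c_iN_i$ is $\cC+\sum c_iP_i$. Moreover $P(H)=B(Q,u)$, and up to translation
\[
B(Q,u)=\cC+\sum_{i\in A}\Big(\sum_{k=1}^m d_k(\gamma^i)\Big)P_i .
\]
\item Let $u=\Dem(Q)$. The images of the moment maps of the K\"ahler forms on $X$ invariant under the compact torus are exactly the translates of the polytopes $\sum c_iP_i$ with real $c_i>0$. Here $c_i$ is the area of $C_i$.
\end{enumerate}
\end{theorem}

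\begin{proof}
We have $d_i(\gamma^i)=1$, and $d_i(\gamma^h)=0$ for $h>i$. So \eqref{Ni} and \eqref{degree} give $N_i\cdot C_h=\delta_{ih}$ by induction on $i$. In Steps 1--3 we assume that $u=\Dem(Q)$. Then $N_i$ and $L_i-N_i$ are nef by Lemma \ref{curves}.

\emph{Step 1: a section of each nef line bundle.} Let $\varphi$ be a regular cocharacter. By \cite{BB}, there is a unique fixed point $y$ all of whose tangent weights pair negatively with $\varphi$. The points $p$ with $\lim_{t\to\infty}\varphi(t)p=y$ form an open affine space $\Omega$. Every line bundle $L$ has a nowhere vanishing section $\sigma_L$ on $\Omega$. It is unique up to a scalar, hence a $T$-eigenvector, and its divisor on $X$ is additive in $L$.

If $L$ is ample, some $nL$ has a global eigensection that is nonzero at $y$. Its zero set is closed and $T$-stable, so it misses $\Omega$. Thus $\dv\sigma_L\ge0$. If $L$ is nef, then $nL+H$ is ample, so $n\dv\sigma_L+\dv\sigma_H\ge0$ for all $n\geq0$. Hence $\sigma_L$ is a global section.

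If $L\cdot C_i=0$ for all $i$, this applies to $L$ and $-L$, so $L$ is trivial. This proves (i).

\emph{Step 2: $N_i$ is globally generated.} It suffices to find a section that is nonzero at a given fixed point $x$. Choose $\varphi$ in Step 1 so that $x_i^{-1}\varphi$ is dominant. Then $\mu_{L_i}(x)=x_i\omega_{q_i}$ maximizes $\varphi$ on the orbit $W\omega_{q_i}$.

If $x\ne y$, some tangent weight at $x$ pairs positively with $\varphi$. By Lemma \ref{curves} it is the weight of a fold curve $C$ from $x$ to some $x'$. By \eqref{degree} and maximality, $L_i\cdot C=0$ and $\mu_{L_i}(x')=\mu_{L_i}(x)$. Since $N_i$ and $L_i-N_i$ are nef, also $N_i\cdot C=0$. We repeat the argument at $x'$. The value of $\varphi$ on $\mu_H$ increases each time, so we reach $y$ along a chain of rational curves on which $N_i$ has degree $0$. The section $\sigma_{N_i}$ is nonzero at $y$, hence along the whole chain, hence at $x$.

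\emph{Step 3: $\sum N_i$ is very ample.} We show that the equivariant morphism $f\colon X\to\prod_i\Pe(H^0(X,N_i)^*)$ is an embedding. Consider a product of fold curves as in Lemma \ref{curves}, and a factor whose fold starts at $i$. The coefficient of $\gamma^i$ in its profile is $1$, so $N_i$ has degree $1$ on this factor. On the other factors $L_i$ has degree $0$, and hence so does $N_i$. On the product, the $i$-th component of $f$ is therefore the projection to this factor followed by an embedding. So $f$ embeds the product.

The kernel of $df$ at a fixed point is a sum of weight spaces, and each weight space is tangent to such a product. So $df$ is injective at the fixed points, and therefore everywhere. It follows that the pairs of distinct points with the same image form a closed $T$-stable subset of $X\times X$. If it were nonempty, it would contain a pair of fixed points $x\ne x'$. These have the same $\mu_{N_i}$ for all $i$, so $x_k\omega_{q_k}=x'_k\omega_{q_k}$ for all $k$ by (i). This fails at the first $k$ with $x_k\neq x'_k$. Thus $f$ is an embedding, and (ii) follows.

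\emph{Step 4: (i) and (ii) for all $u$.} Append a reduced word for $u^{-1}w_0$ to $Q$. The resulting word $\hat Q$ has Demazure product $w_0$; let $\hat X$ be its brick manifold. The chains of flags for the appended word that end at $w_0B/B$ form a Bott--Samelson resolution of $\overline{B^-uB/B}$, which is an isomorphism over $B^-uB/B$. So $X$ is an open subset of $\hat X$.

A gallery of $Q$ extends to a gallery of $\hat Q$ ending at $w_0$ exactly when it is admissible. Hence $\Gamma(Q,u)$ is the face of $\Gamma(\hat Q,w_0)$ on which $\gamma_k=0$ for $k\ge m$. The $\gamma^i$ with $i\in A$ are therefore extremal for $\hat Q$.

Let $\hat N_h$ be a basis element of $\Pic(\hat X)$ with $h\notin A$. It has degree $0$ on all fold curves of $X$. Take an eigensection of it that is nonzero at one fixed point of $X$. By Lemma \ref{positive} it is nonzero at all of them, so it has no zero on $X$. Thus $\hat N_h|_X$ is trivial, and \eqref{Ni} gives $\hat N_i|_X=N_i$ for $i\in A$. Since $\Pic(\hat X)\to\Pic(X)$ is surjective, (i) and (ii) follow by restriction.

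\emph{Step 5: proof of (iii).} Let $L$ be nef. For each fixed point $x$ choose an eigensection $\sigma_x$ of $L$ that is nonzero at $x$; its weight is $-\mu_L(x)$. These sections have no common zero and $X$ is projective over $Z$. So the domain $\bigoplus_nH^0(X,nL)$ is integral over the subring generated by $\C[Z]$ and the $\sigma_x$. A nonzero eigensection then satisfies a homogeneous monic equation with nonzero constant term. Consequently $P(L)$ is the sum of $\conv\{\mu_L(x)\}$ and the negative of the weight cone of $\C[Z]$.

This weight cone is that of a general orbit closure in $Z$, so its extremal rays come from $T$-stable curves through $uB/B$. Those curves correspond to the positive roots $\theta$ with $u<s_\theta u\le\Dem(Q)$, and their coordinates have weight $\theta$. Therefore
\begin{equation}\label{hull}
P(L)=\cC+\conv\{\mu_L(x):x_m=u\}.
\end{equation}
In particular $P(H)=B(Q,u)$.

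Now let $\varphi$ be a regular cocharacter that is negative on $\cC\setminus\{0\}$. It contracts $Z$, so for general $p\in X$ the limit $y=\lim_{t\to\infty}\varphi(t)p$ exists and is a fixed point independent of $p$. All tangent weights at $y$ pair negatively with $\varphi$, so $y$ is reduced. The function $\sigma_x/\sigma_y$ is regular at $y$ and nonzero at $p$. Evaluating it at $\varphi(t)p$ shows that $\ip{\varphi}{\mu_L(x)}\le\ip{\varphi}{\mu_L(y)}$. So the same reduced gallery maximizes $\varphi$ for every nef $L$. The rays of these $\varphi$ are dense in the polar cone of $\cC$. Comparing support functions, we get for all real $c_i\ge0$
\begin{equation}\label{additive}
\cC+\conv\Big\{\sum_ic_i\mu_{N_i}(x):x_m=u\Big\}=\cC+\sum_ic_iP_i .
\end{equation}
Together with \eqref{hull} and $H\cdot C_i=\sum_kd_k(\gamma^i)$, this proves (iii).

\emph{Step 6: proof of (iv).} The brick manifold is paved by affine spaces \cite{BB}, so $H^1(X,\R)=0$ and $H^2(X,\R)=\Pic(X)\otimes\R$. A K\"ahler class $\sum c_iN_i$ has $c_i>0$, since $c_i$ is the area of $C_i$. By (ii), every such class contains a positive combination of invariant Fubini--Study forms. The values of a moment map at the ends of a fold curve differ by its area times its tangent weight, as in \eqref{degree}. By Lemma \ref{positive}, the values at the fixed points are thus $\sum c_i\mu_{N_i}(x)$ up to a constant. The image of the moment map is their convex hull \cite{At,GS}, and \eqref{additive} finishes the proof.
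\end{proof}

\subsection{Toric brick manifolds and type cones}

The \defn{type cone} of a polyhedron is the set of polyhedra with the same normal fan, taken up to translation.

\begin{cor}\label{toric}
The torus $T$ has a dense orbit in $X(Q,u)$ if and only if $(Q,u)$ is root independent. In this case $X(Q,u)$ is the toric variety of $B(Q,u)$, whose type cone is the open simplicial cone spanned by the $\cC+P_i$. More generally, if a brick manifold is toric for any torus, then the type cone of its moment polytope for that torus is simplicial of dimension $|A|$. This applies to the polytopes that realize double root free subword complexes in \cite{BGS}.
\end{cor}

\begin{proof}
The generic stabilizer of $T$ on $X$ is the kernel of its action on the tangent space at any fixed point. At a reduced gallery the tangent weights are the negatives of the contact roots. So a general orbit has dimension $\dim X$ exactly when these roots are independent. For a smooth toric variety that is projective over an affine variety, the type cone is the ample cone in $\Pic\otimes\R$ \cite[Chapters 6 and 7]{CLS}. Now apply Theorem \ref{main}.
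\end{proof}

For root independent brick polytopes we can write down all the realizations. Here $W$ need not be crystallographic. The passage from a simplicial type cone to sections of an orthant is the method of \cite{PPPP}.

\begin{theorem}\label{abhy}
Let $W$ be a finite Coxeter group, let $u=\Dem(Q)$, and let $(Q,u)$ be root independent. Then the type cone of $B(Q,u)$ is simplicial of dimension $|A|$. Let $\mathcal V$ be the vertex set of $\Delta(Q,u)$. In suitably normalized slack coordinates, the polytopes in the type cone are exactly
\[
\Big\{y\in\R_{\ge0}^{\mathcal V}:\ y_i+y_{j(i)}+\sum_{k\in K_i}\ip{\alpha_{q_k}}{\gamma^i_k}\,y_k=c_i\ \text{ for all }i\in A\Big\},\qquad c\in\R_{>0}^A .
\]
\end{theorem}

\begin{proof}
By \cite{PS}, $B(Q,u)$ is a simple polytope dual to $\Delta(Q,u)$. At the vertex given by a facet $I$, the edge leaving the $k$-th facet of the polytope has direction $-r_k$, for $k\in I$. The edges correspond to flips, which toggle a contact and the crossing with the same wall.

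Normalize the outer facet normals $n_k$, $k\in\mathcal V$, by $n_k(r_l)=\delta_{kl}$ for $k,l\in I$. This does not depend on $I\ni k$. Indeed, a flip at another contact changes $r_k$ by a multiple of a root killed by $n_k$.

At one end of a flip, the contact $i$ precedes the crossing $j$. By root independence no other position has their wall, so they form a fold. Let $\gamma$ be its profile and $\beta=r_i$. After the flip, the contact $j$ has root $-\beta$, the roots between $i$ and $j$ are reflected by $s_\beta$, and the other contact roots are unchanged. Evaluating on the $r_l$, $l\in I$, gives
\begin{equation}\label{relation}
n_i+n_j+\sum_{k\in K}\ip{\alpha_{q_k}}{\gamma_k}\,n_k=0 .
\end{equation}
For every position $k$, the coefficient of $n_k$ in \eqref{relation} equals
\[
D_k(\gamma)=\ip{\alpha_{q_k}}{\gamma_k}-\omega_{q_k}(\gamma_k-\gamma_{k-1}),
\]
which is linear in $\gamma$.

By the wall-crossing criterion \cite[Lemma 2.1]{CFZ}, a vector $h\in\R^{\mathcal V}$ is the support vector of a polytope $\{p:n_k(p)\le h_k\}$ with the given normal fan if and only if $\sum_kD_k(\gamma)h_k>0$ for every flip. Each $\gamma^i$ occurs in a reduced gallery ending at $u$. There $i$ and $j(i)$ are not both crossings, and by root independence they are not both contacts. So $\gamma^i$ is the profile of a flip. By Theorem \ref{cone} the criterion reduces to
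\[
c_i:=\sum_kD_k(\gamma^i)h_k>0\qquad(i\in A).
\]
These linear forms are independent, since the $i$-th one begins with $h_i$.

The flip graph is connected, so the relations \eqref{relation} express every $n_k$ in the basis given by one facet. They therefore span all linear relations among the $n_k$, and so do the relations of the $\gamma^i$ alone. Hence $c$ determines the polytope up to translation, and $p\mapsto(h_k-n_k(p))_k$ identifies it with the set in the statement.
\end{proof}

For the word of Example \ref{ex:trap} we obtain the trapezoids $y_1+y_5-y_2=c_1$, $y_2+y_3=c_2$.

\subsection{Fano brick manifolds}

\begin{cor}
A brick manifold is Fano if and only if, for every $i\in A$, the set $K_i$ is empty or consists of a single position $k$ with $\ip{\alpha_{q_k}}{\gamma^i_k}=-1$.
\end{cor}

\begin{proof}
The normal bundle of $X$ in $BS^Q$ is trivial. So the anticanonical bundle of $X$ is the sum of the relative tangent bundles of the tower of $\Pe^1$-bundles that forms $BS^Q$. Its degree on $C_i$ is $\sum_k\ip{\alpha_{q_k}}{\gamma^i_k}$. Position $i$ contributes $2$. A crossing $k$ between $i$ and $j(i)$ contributes the height of $\gamma^i_k$ minus the height of $\gamma^i_{k-1}$. These terms sum to $0$, because the profile begins and ends with a simple coroot. The degree is therefore $2+\sum_{k\in K_i}\ip{\alpha_{q_k}}{\gamma^i_k}$, where each summand is a negative integer. Now apply Theorem \ref{main}(ii).
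\end{proof}

\end{document}
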